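\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\df}{def}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[]{The three-point rule, stochastic ordering and football score sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a round-robin football tournament, a win is worth three points, a draw one and a loss none. If a win were worth two points, Moon's theorem would describe the possible score sequences by majorization. Under the three-point rule, it is an open problem whether score sequences can be recognized in polynomial time. We show that they can. As in the work of Guo, Juillet and Tang on the football model, an extremal choice is used to obtain an ordering property. Two constructions are given: a greedy one for the bottom of the table, and a sparse one for the top. Either they can be joined into a tournament, or the table splits into two parts that can be decided separately.
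\end{abstract}

\maketitle

\section{Introduction}

A basic question about tournaments is which final tables can occur. The classical answers assume that every game distributes the same number of points. Football does not: a decisive game distributes three points and a draw two. This paper determines the complexity of the question under the football rule.

\subsection{Score sequences and Moon's theorem}

\begin{definition}[Tournaments and instances]
Let $V$ be a set of $n$ teams.
\begin{enumerate}
\item A \emph{tournament} gives each pair of teams a result. This is an \emph{arc} $i\to j$ if $i$ beats $j$, or a \emph{draw} $i\sim j$. The \emph{score} of a team is three times its number of wins plus its number of draws.
\item An \emph{instance} is a pair $R=(V,s)$ with $s\in\Z^V$. A \emph{solution} is a tournament with scores $s$. The instance is \emph{feasible} if it has a solution.
\end{enumerate}
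\end{definition}

With two points for a win, an integer vector is a score sequence if and only if it is majorized by $(0,2,\ldots,2n-2)$. This is a case of Moon's extension \cite{Moon} of Landau's theorem \cite{Landau}. Aldous and Kolesnik \cite{AK} derived the version for mean scores from the convex order, through their football model.

\subsection{The three-point rule}

Whether feasibility can be decided in polynomial time is a problem in the Egres Open collection \cite{Egres}. It is studied by P\'alv\"olgyi \cite{Pal} and by Iv\'anyi and Schoenfield \cite{IS}. P\'alv\"olgyi proved that it is NP-complete if only a prescribed set of pairs has played. The related elimination problem is also NP-complete \cite{BGHS,KP}. For the full round-robin, Iv\'anyi and Schoenfield gave polynomial filters and exact methods based on search. To our knowledge, no polynomial algorithm was known.

\begin{theorem}\label{thm:main}
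There is a deterministic polynomial-time algorithm that decides whether a given integer vector is the score sequence of a round-robin tournament under the three-point rule.
\end{theorem}

The degree of the polynomial is very large, and the algorithm is not meant to be practical. The next example shows an arithmetic obstruction that persists at every scale.

\begin{example}\label{ex:odd}
Let $s=(n-1+k,n-1,\ldots,n-1)$ with $k$ odd. In a solution, team $1$ has an odd number of losses, and every other team has twice as many losses as wins. Let $A$ be the set of other teams that win a game, and let $w\ge|A|$ be their total number of wins. They suffer $2w$ losses. At most $|A|$ of these are inflicted by team $1$, and at most $w-1$ by $A$. So the instance is infeasible.
\end{example}

\subsection{Motivation and guideline}

Guo, Juillet and Tang \cite{GJT} construct the football model in two ways. First, they select an entropy-optimal solution and show that it is stochastically ordered. Second, they treat the teams one at a time with the shadows of \cite{BJ}, which are minimal in convex order.

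As in their first construction, we make an extremal choice, here for integer results with draws; martingale transport itself is not used. The number of arcs takes the place of the entropy. Minimizing it forces the results to be transitive and monotone in the strength of the opponent. The resulting greedy step leaves a remainder that is as little spread out as possible. It is also a relative of the Havel--Hakimi step \cite{Havel,Hak62}.

The greedy construction uses as many draws as it can, but the strong teams need some draws to fix their scores modulo $3$. We therefore run it only while draws can be spared, and then analyze the place where it stops. The small corrections made there are in the spirit of the absorbing method \cite{RRS}.

\medskip
{\bf Notation}: We write $x(X)=\sum_{i\in X}x_i$ and $\N=\{0,1,\ldots\}$. For an instance, put
\[
t_i=s_i-(n-1),\qquad a_i=3(n-1)-s_i,\qquad m=3\tbinom n2-s(V),\qquad b=\min_i s_i .
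\]
In a solution where $i$ has $w_i$ wins and $l_i$ losses, we have $t_i=2w_i-l_i$. Moreover, $a_i$ is the number of points that $i$ drops, and $m$ is the number of draws. \emph{Stronger} means having a larger score. When teams are sorted, ties are broken by their labels.

We write $R[B]=(B,s|_B)$. If all games involving $B$ are fixed, the \emph{residual instance} on $V\setminus B$ is obtained by subtracting the points earned in those games. \emph{Bounded} and \emph{large} refer to constants fixed earlier, never to the instance.

\medskip
{\bf Organization of the paper}: Sections \ref{sc2} and \ref{sc3} present the greedy and the sparse construction. Section \ref{sc4} gives sufficient conditions for feasibility. Theorem \ref{thm:main} is proved in Section \ref{sc5}.

\section{The greedy construction}\label{sc2}

In this section, the scores are first treated as upper bounds. We then solve the instances in which these bounds leave little room.

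\subsection{Monotone subsolutions}

\begin{definition}
A \emph{subsolution} is a tournament with scores at most $s$. Let $\delta(R)$ be $s(V)$ minus the least total score of a subsolution. Let $\rho(R)$ be the maximum of $y(V)$ over the $y\in\N^V$ for which $(V,s-2y)$ has a subsolution. Both are $-\infty$ if there is no subsolution.
\end{definition}

Thus $\delta$ is $t(V)$ minus the least number of arcs of a subsolution. Neither $\delta$ nor $\rho$ increases when scores are lowered.

We use two operations. Suppose that $i\to j\to k$ but not $i\to k$. If $i\sim k$, turn the two arcs into draws and let $i$ beat $k$. If $k\to i$, turn all three arcs into draws. This \emph{shortcut} raises no score and lowers the number of arcs. A tournament with no shortcut is transitive. In a transitive tournament, the winner of a game has at least three more points than the loser.

A \emph{swap} of $i$ and $i'$ at a third team $x$ exchanges their results against $x$. It preserves the record of $x$ and the number of arcs. It moves from $i$ to $i'$ a number of points that we call the \emph{margin} at $x$. If $i\sim i'$ in a transitive tournament, all margins lie in $\{0,\pm1,\pm2\}$.

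Suppose that $0\le b\le n-1$. In the \emph{greedy step}, the weakest team $j$ draws with the $b$ weakest other teams, and loses to the remaining $-t_j$ teams. Let $R'$ be the residual instance. The value of $t$ drops by $2$ at the teams that beat $j$, and is unchanged elsewhere.

\begin{lemma}\label{lem:greedy}
If $0\le b\le n-1$, then $\delta(R)=\delta(R')$ and $\rho(R)=\rho(R')$, however ties are broken. If $t\ge0$, then $\delta(R)=t(V)$ and $\rho(R)=\sum_i\lfloor t_i/2\rfloor$.
\end{lemma}

\begin{proof}
Fix $k\ge0$. Consider the pairs $(G,y)$ where $y(V)=k$ and $G$ is a subsolution of $(V,s-2y)$. If there are any, choose one with the fewest arcs. Put $\tau_i=2w_i-l_i+2y_i\le t_i$.

The tournament $G$ is transitive. A team $i$ with $y_i>0$ has no loss, for otherwise we could turn $h\to i$ into a draw and move one unit of $y$ from $i$ to $h$. Hence $i\to h$ implies $\tau_i\ge\tau_h+3$. If $t\ge0$, it also follows that $2y_i\le t_i$. The tournament with only draws then gives both formulas.

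Now let $0\le b\le n-1$, so that $t_j\le0$ and $y_j=0$. If $j\to h$, then $\tau_h\le t_j-3\le t_h-3$, and this arc could be made a draw. So $j$ has no win. By minimality it has exactly $-t_j$ losses.

Suppose that $i\sim j$ and $i'\to j$, with $t_i\ge t_{i'}$. We exchange these two results. If $\tau_i\le t_i-2$, it suffices to swap at $j$. Otherwise $\tau_i\ge\tau_{i'}-1$, which excludes $i'\to i$. Transitivity excludes $i\to i'$, so $i\sim i'$. The margins at the teams other than $j$, together with $2(y_i-y_{i'})$, add up to $\tau_i-\tau_{i'}+2\ge1$.

If this sum is at least $2$, we can move two points from $i$ to $i'$, by one or two swaps or by moving a unit of $y$. If it equals $1$, we can move one or two points, and $\tau_i<t_i$. In both cases, a final swap at $j$ gives another optimal pair.

So some optimal pair begins with the greedy step. This proves the claim for $\rho$. The claim for $\delta$ follows from the case $k=0$, since the step uses $-t_j$ arcs and lowers $t(V)$ by $-t_j$.
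\end{proof}

The \emph{greedy run} repeats the step for as long as it is defined. It meets a negative score exactly when there is no subsolution. Otherwise it ends with a possibly empty \emph{terminal set} on which $t\ge1$. Making all games in that set draws gives a subsolution with the fewest arcs, which is therefore transitive.

\subsection{Shape of the greedy run}

Let $R$ have a subsolution, and interrupt the run. Let $B$ be the set of removed teams, let $(T,\bar s)$ be the residual instance, and put $\bar b=\min\bar s$.

\begin{lemma}\label{lem:shape}
\begin{enumerate}
\item If $u,v\in T$ and $\bar s_u>\bar s_v+2$, then $u$ was strictly stronger than $v$ at all earlier times.
\end{enumerate}
If moreover $\bar b\le|T|-1$, then the following hold.
\begin{enumerate}
\setcounter{enumi}{1}
\item The number of losses is nonincreasing along the order of removal. In particular, every team of $B$ has at least $|T|-1-\bar b$ losses.
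\item If $u\in T$ and $\bar s_u>\bar b+2$, then $u$ was strictly stronger than each $v\in B$ until $v$ was removed.
\end{enumerate}
\end{lemma}

\begin{proof}
A step preserves the inequality $t_u\le t_v+2$, because $t_v$ drops without $t_u$ only if $t_v\ge t_u$. This gives (1).

Let $v'$ be the first team after $v$ with more losses than $v$. Then $t_{v'}$ has dropped between the two removals. So $v'$ beat a team removed no earlier than $v$. By transitivity, that team has more losses than $v'$, a contradiction. This gives (2).

If (3) failed, then $t_u\le2-l_v\le\bar b+2-(|T|-1)$ when $v$ is removed. Since $t_u$ never increases, we would get $\bar s_u\le\bar b+2$.
\end{proof}

\begin{lemma}\label{lem:cut}
Suppose that $\bar b\le|T|-1$. Let $T=X\cup Y$ be a partition with $Y\neq\emptyset$, and let $Q$ be the set of teams of $B$ that draw with a team of $X$. Assume one of the following.
\begin{enumerate}
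\item[(i)] Every score in $X$ exceeds every score in $Y$ by more than $2$.
\item[(ii)] At least $\bar b+2$ teams of $T$ have scores below $\min_X\bar s-2$.
\end{enumerate}
In case (ii), $Q$ is empty. In both cases, the teams of $Q$ draw with one another, and each of them draws with at most $\bar b+1-|Y|$ teams of $X$.

Moreover, greedy steps reduce $R[B\cup Y]$ to an instance on $Q\cup Y$. In that instance, $t_v$ is the number of draws of $v$ with $X$ if $v\in Q$, and $t_v=\bar s_v-|Y|+1$ if $v\in Y$.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:shape}. In case (ii), a team of $Q$ would lose to no team of $B$ by (3), and would draw with $\bar b+2$ teams of $T$ by (1). This contradicts (2).

In case (i), the teams of $X$ are always strictly stronger than those of $B\cup Y$. So $Q$ consists of the removed teams with fewer than $|X|$ losses, and these lose only to $X$. By (2), they are removed last, and each has at most $|X|-(|T|-1-\bar b)=\bar b+1-|Y|$ draws with $X$.

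In both cases, the teams of $B\setminus Q$ lose to all of $X$. Their other results are therefore greedy steps for $R[B\cup Y]$. After these steps, the teams of $Q$ play only draws inside $Q\cup Y$, which gives the values of $t$.
\end{proof}

\subsection{Instances with bounded $\delta$}

\begin{proposition}\label{pro:delta}
Fix $c$. Given an instance with $\delta\le c$ and a set $S_0$ of at most $c$ teams, one can compute in polynomial time a list of solutions with the following property. Every solution agrees with some member of the list on the games inside $S_0$, and on the number of losses of each team of $S_0$.
\end{proposition}

\begin{proof}
Fix these data for some solution. Call $(G,G',S)$ a triple of depth $k$ if:
\begin{itemize}
\item $G$ is a solution with these data, and $G'$ is a subsolution with $k$ fewer arcs;
\item $S\supseteq S_0$ and $|S|\le|S_0|+3k$;
\item $G$ and $G'$ differ only inside $S$.
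\end{itemize}
We have $k\le c$. Take a triple of maximal depth. Then $G'$ is transitive, since a shortcut would increase the depth. Swaps of two teams outside $S$ that together preserve both scores can be applied to $G$ and $G'$ at once. They give another triple of maximal depth.

Let $W\subseteq V$, and count only the points earned inside $W$ in $G'$. Take distinct $x\in W$ and $i,i'\in W\setminus S$. Suppose that $i$ has at least as many points as $i'$, but earns fewer against $x$. Suppose also that the two totals have the same parity, or that $x$ has no win in $W$. We claim that their results against $x$ can be exchanged by score-preserving swaps inside $W$.

Indeed, $i'\to i$ contradicts the order of the totals, and $i\to i'$ contradicts transitivity. So $i\sim i'$, and the margin at $x$ is $-d$ with $d\in\{1,2\}$. The other margins add up to at least $d$. If $d=2$, one or two of them add up to $2$. If $d=1$, then $x$ has a win, so their sum is odd. In that case there is a margin $1$, or there are margins $2$ and $-1$. Swapping at these teams and at $x$ proves the claim.

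Start with $W=V$, and treat the teams $x\in S$ one at a time. By the claim, we can make the results of $x$ against $W\setminus S$ monotone in the points of the opponent, within each parity class. These results are then specified by four integers. Delete $x$ from $W$ and continue.

When $S$ is exhausted, the weakest team of $W$ has no win in $W$, by transitivity. By the claim, its results can be made those of the greedy step. Delete it and continue. The final $G$ is determined by $S$, the games inside $S$, and $4|S|$ integers. We try all such choices and keep those that yield solutions.
\end{proof}

\section{The sparse construction}\label{sc3}

We now treat the scores as lower bounds and work with the graph of draws. Put $\df(X)=a(X)-3\binom{|X|}2$. For a graph $D$, let $|D|$ be its number of edges. Let $f_D(X)$ be the number of edges inside $X$ plus twice the number of edges leaving $X$, and put $g_D=\df-f_D$.

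\begin{definition}[Plans]
A \emph{plan} for $U\subseteq V$ is a graph $D$ on $U$, with numbers of \emph{stubs} $\kappa\in\N^U$, such that
\[
\deg_D(u)+\kappa_u\equiv s_u\pmod 3\quad(u\in U),\qquad f_D(X)+2\kappa(X)\le\df(X)\quad(X\subseteq U).
\]
An \emph{admissible graph} is a plan for $V$ with no stubs. The \emph{spare} $\sigma(R)$ is the maximum of $m-|D|$ over admissible graphs, or $-\infty$ if there is none.
\end{definition}

Whether $D$ is a plan for $U$ depends only on $a|_U$. A plan restricts to any subset of $U$, with the edges leaving that subset becoming stubs. Note that $g_D(V)=m-|D|$. This is a multiple of $3$ whenever the degrees are congruent to the scores.

Recall that a graph has an orientation with out-degrees at least $k_i$ if and only if every vertex set $X$ meets at least $k(X)$ edges. This is a form of Hall's theorem; see \cite{Hak65}. Apply it to the complement of $D$, with $k_i=(s_i-\deg_D i)/3$. It shows that $D$ is admissible if and only if it is the graph of draws of a tournament with scores in $s+3\N^V$. In such a tournament,
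\begin{equation}\label{eq:g}
g_D(X)=(\text{score of $X$ in excess of }s(X))+3\,(\text{number of losses of $X$ to }V\setminus X).
\end{equation}
In particular, \emph{$R$ is feasible if and only if it has an admissible graph with $m$ edges}. If all degrees are at most $\Delta$, direct computation gives
\begin{equation}\label{eq:small}
g_D(V\setminus Y)\ge g_D(V)+s(Y)-\tfrac32|Y|^2-\Delta|Y| .
\end{equation}

Number the teams $1,\ldots,n$ from strongest to weakest.

\begin{lemma}\label{lem:window}
Let $D$ have degrees at most $c$, where $c\geq1$, and let $\lambda\in[0,c]^V$. Let $X$ minimize $g_D(X)-\lambda(X)$.
\begin{enumerate}
\item If $u\in X$, then at most $5c$ teams outside $X$ have scores at least $s_u-c$.
\item For some $k$, the set $X$ contains all teams $i\le k$ and no team $i>k+10c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding $v$ to a set whose complement has $y$ elements changes the function by $3(y-1)-s_v$, up to an error of at most $3c$. Let $y=n-|X|$.

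Removing $u$ does not decrease the function, so $s_u\ge3y-3c$. Adding $q$ teams with scores at least $s_u-c$ changes it by at most $7cq-\frac32q(q+1)$. This gives (1).

Similarly, if $v\notin X$, then $s_v\le3(y-1)+3c$. Removing $q$ teams with scores at most $s_v$ changes the function by at most $6cq-\frac32q(q+1)$, so $q\le5c$. Apply the two bounds to the last team in $X$ and the first team outside $X$ to get (2).
\end{proof}

Consequently, for degrees at most $c$, it suffices to check $g_D\ge0$ on the sets described in (2). We call these sets \emph{local}.

\begin{lemma}\label{lem:reduce}
Any plan $(D,\kappa)$ for $U$ can be turned into a plan with degrees at most $6$, at most $6$ stubs, and at most $|D|+\kappa(U)/2$ edges. An admissible graph with $m$ edges has degrees at most $6+2\sigma$.
\end{lemma}

\begin{proof}
The following operations preserve the congruences and do not increase $f_D+2\kappa$ on any set.
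\begin{itemize}
\item Delete the edges of a $K_4$.
\item If the neighbors of $v$ contain three disjoint nonadjacent pairs, replace the six edges joining them to $v$ by these three pairs.
\item Delete three stubs at one team.
\item Replace two stubs at distinct nonadjacent teams by an edge.
\end{itemize}
Each lowers $|D|+2\kappa(U)$, so we may apply them until none is available. Among seven neighbors of a team, there would be three disjoint nonadjacent pairs or a triangle. Hence the degrees are at most $6$. The teams with stubs form a clique, so there are at most three of them, with at most two stubs each.

For an admissible graph only the first two operations occur. Each removes at least three edges and lowers any degree by at most $6$. This gives the last claim.
\end{proof}

The \emph{width} of $D$ is the maximum over $k$ of the number of edges $\{i,j\}$ with $i\le k<j$.

\begin{proposition}\label{pro:sparse}
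One can compute $\sigma$ in polynomial time. If $\sigma\ge0$, one can also compute an admissible graph with $m-\sigma$ edges, degrees at most $6$, and width at most an absolute constant $W_0$. For fixed $c$, feasibility of instances with $\sigma\le c$ can be decided in polynomial time.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:reduce}, we only need graphs with degrees at most a constant $\Delta$. Among admissible graphs with given degrees, choose one minimizing the sum of $|i-j|$ over its edges. We claim that its width is bounded.

Suppose that many edges cross position $k$. Then two disjoint ones $uv$ and $u'v'$ satisfy $u,u'<k-10\Delta$ and $v,v'>k+10\Delta$, with $uu'$ and $vv'$ not edges. Replace the first two pairs by the last two. The function $f_D$ increases only on sets that contain one old edge and are disjoint from the other. Such sets are not local. So the new graph is admissible and has a smaller sum, a contradiction.

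Graphs of bounded degree and width are searched by dynamic programming. The state at position $k$ records the number of edges inside $\{1,\ldots,k\}$, and the list of edges $\{i<j\}$ with $j>k$ and $i\le k+10\Delta$. This list has bounded length, so there are polynomially many states. The state determines the degree of team $k+1$ and the values of $g_D$ on the local sets at $k$. Consecutive states must agree on the pairs that both describe. We thus find all attainable numbers of edges.
\end{proof}

\section{Sufficient conditions for feasibility}\label{sc4}

This section shows how spare draws can be used up. Its main result, Proposition \ref{pro:step}, describes what can stop the greedy run while all scores are large.

\subsection{Corrections among the weakest teams}

\begin{lemma}\label{lem:pack}
Fix $c$. Let $Z$ be a sufficiently large set of vertices in a graph with degrees at most $c$. By adding edges inside $Z$, with all degrees remaining bounded in terms of $c$, one can do either of the following.
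\begin{enumerate}
\item Give the degrees in $Z$ any prescribed values modulo $3$.
\item Add exactly $r$ edges without changing any degree modulo $3$, for any multiple $r$ of $3$ with $6\le r\le c|Z|$.
\end{enumerate}
\end{lemma}

\begin{proof}
A wheel with four spokes changes only the residue of its hub, by $1$. For (1), add at most two wheels with each hub. For (2), add copies of $K_4$ and at most one $K_{3,3}$.

Place these graphs one at a time. Choose their unprescribed vertices from the half of $Z$ that has been used least so far. Each vertex is then used a bounded number of times, so the degrees stay bounded. As $Z$ is large, the vertices of the next graph can always be chosen pairwise nonadjacent.
\end{proof}

A team $u$ is \emph{$c$-low} if at most $c$ teams have scores below $s_u-c$. Let all scores be at least $-c$. A \emph{$c$-sketch} is a plan for all teams except at most $c$ teams, each of which is $c$-low. Its degrees and its total number of stubs must be at most $c$. We say \emph{sketch} when $c$ is bounded.

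\begin{lemma}\label{lem:repair}
For each $c$ there is $c'$ such that the following hold for every $c$-sketch $D$.
\begin{enumerate}
\item If $n\ge c'$, there is a graph $D_1$ on $V$ with $|D|\le|D_1|\le|D|+c'$, whose degrees are at most $c'$ and congruent to the scores. It satisfies $g_{D_1}\ge0$ on every set that contains no $c'$-low team.
\item If $m-|D|\ge c'$, then $\sigma\ge m-|D|-c'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ consist of the omitted teams and a large bounded number of the weakest teams. Turn each stub into a new edge ending in $Z$. Correct the residues in $Z$ by Lemma \ref{lem:pack}. On sets disjoint from $Z$, the inequalities of the plan give $g_{D_1}\ge0$. This proves (1).

If $m-|D|$ is large, then so is $n$. A minimizer of $g_{D_1}$ with negative value would meet $Z$. By Lemma \ref{lem:window}, its complement would have bounded size. This contradicts \eqref{eq:small}. So $D_1$ is admissible, and (2) holds after enlarging $c'$.
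\end{proof}

\begin{lemma}\label{lem:finish}
Fix $c$, and let $b$ be sufficiently large. Let $D$ be a graph on $V$ whose degrees are at most $c$ and congruent to the scores. Suppose that $g_D\ge0$ on every set that contains no $c$-low team. If $6\le m-|D|\le cb$, then the instance is feasible.
\end{lemma}

\begin{proof}
Since $m\ge0$, we have $n\ge2b/3$. Let $Z$ be the set of the $\lfloor b/4\rfloor$ weakest teams. By Lemma \ref{lem:pack}, add $m-|D|$ edges inside $Z$, keeping the residues and keeping the degrees bounded. The new graph $D_1$ has $g_{D_1}(V)=0$.

A minimizer $X$ of $g_{D_1}$ with negative value would contain a $c$-low team or a team of $Z$. By Lemma \ref{lem:window}, its complement has at most $b/2$ elements. Then \eqref{eq:small} gives $g_{D_1}(X)\ge0$, a contradiction.
\end{proof}

The next lemma takes back some draws that have already been assigned.

\begin{lemma}\label{lem:back}
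For each $c$ there are $q$ and $\beta$ with the following property. Let all games involving $B\subseteq V$ be fixed, so that the teams of $B$ get their prescribed scores. Suppose that the residual instance has all scores at least $\beta$, and has a $c$-sketch $D$ with $|m-|D||\le c$. Suppose also that $q$ teams of $B$ draw with one another, and that each of them draws with a team outside $B$. Then the original instance is feasible.
\end{lemma}

\begin{proof}
For large $\beta$, the residual instance has many teams. Take $D_1$ from Lemma \ref{lem:repair}(1), and fix $k$ with $3k\ge6+c+c'$.

Choose one outside draw for each of the $q$ teams. For large $q$, either $3k$ of these draws have the same outside team, or $2k$ of them have distinct outside teams that form $k$ nonadjacent pairs of $D_1$. Turn these draws into losses for the teams of $B$. Restore the scores of those teams by placing a directed cycle on them.

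Each such change lowers a residual score by $2$. In the first case, keep $D_1$. In the second, add the $k$ pairs to it. The congruences hold, $g_{D_1}$ decreases on no set, and $m-|D_1|$ is now bounded and at least $6$. The scores have moved by bounded amounts. So Lemma \ref{lem:finish} applies when $\beta$ is large.
\end{proof}

\subsection{Instances above the all-draw level}

\begin{lemma}\label{lem:above}
Let $n\ge8$, and suppose that $\df(X)\ge50|X|$ for all $X$. Let $F$ be an oriented graph on $V$ with out-degrees $w^F_i$ and in-degrees $l^F_i\le2$. Put $t'_i=t_i-2w^F_i+l^F_i$. Call $i$ \emph{exceptional} if it meets $F$ or if $t'_i=0$. If $t'\ge0$ and at most $n/8$ teams are exceptional, then the instance is feasible.

In particular, an instance with $1\le t_i\le(n-1)/2-50$ for all $i$ is feasible.
\end{lemma}

\begin{proof}
Partition $V$ into blocks of sizes between $8$ and $15$, each with at most one exceptional team. Let $\Gamma$ be the graph of pairs that lie neither inside a block nor in $F$. A set $X$ meets at least
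\[
\tfrac13\big(s(X)+\df(X)\big)-16|X|-w^F(X)\ \ge\ \tfrac13s(X)-w^F(X)
\]
edges of $\Gamma$. Also $\lceil(t'_i-2+\deg_\Gamma i)/3\rceil\le s_i/3-w_i^F$. So $\Gamma$ has an orientation in which $2w_i-l_i\ge t'_i-2$ for all $i$.

Among all assignments of results to $\Gamma$ that satisfy these inequalities, choose one with the fewest arcs. A team whose inequality has slack at least $2$ has no win, since that win could be made a draw. Such a team has $t'_i\le2w_i-l_i\le0$, so both values are $0$. Thus the remainder $\tau_i=t'_i-(2w_i-l_i)$ lies in $\{1,2\}$, except that it may be $0$ at an exceptional team.

It remains to realize $\tau$ inside each block. A team with $\tau_i=0$ draws all its games there. Label the others by $\Z/k\Z$, where $k\ge7$, and start from the cycle $i\to i+1$. For each $i$ with $\tau_i=2$, replace the arc $i+2\to i+3$ by $i+2\to i\to i+3$. No pair is used twice, and $2w_i-l_i=\tau_i$ for all $i$.

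The last claim follows from $\df(X)\ge|X|\big((n-1)/2-\max t\big)$.
\end{proof}

\subsection{One greedy step}

\begin{proposition}\label{pro:step}
There is an absolute constant $c_0$ such that the following holds for all sufficiently large $b$. Suppose that $\sigma(R)\ge6$, and let $D$ be the graph given by Proposition \ref{pro:sparse}. Then at least one of these statements is true.
\begin{enumerate}
\item[(a)] $R$ is feasible.
\item[(b)] $b\le n-1$ and $\sigma(R')\ge6$.
\item[(c)] $b\le n-1$, and the set $Y$ of the $b$ weakest teams and its complement $X$ satisfy
\[
\sum_{v\in Y}\Big\lfloor\frac{s_v-b+1}2\Big\rfloor\le c_0,\qquad g_D(X)\le c_0,\qquad\min_X s\ge3b-c_0 .
\]
\end{enumerate}
\end{proposition}

Example \ref{ex:odd} shows that (c) cannot be omitted.

\begin{proof}
Write $g=g_D$, and let $K\ge56$ be a large absolute constant. Let $N$ be the set of the $\min(b+1,n)$ weakest teams, and let $j$ be the weakest. Put $\psi(X)=g(X)-K|X\cap N|$.

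\smallskip
\emph{Step 1: the greedy step is safe if $b\le n-1$ and $\psi\ge0$.} Delete $j$ from $D$. Join each of its former neighbors outside $N$ to a new neighbor in $N\setminus\{j\}$. Correct the residues in $N\setminus\{j\}$ for the instance $R'$, using Lemma \ref{lem:pack}.

For $X\not\ni j$, the value $\df(X)$ drops by $2|X\cap N|$. The value $f_D(X)$ rises by at most an absolute constant times $|X\cap N|$. If $K$ is large, the new graph therefore has $g(X)\ge|X\cap N|$ in $R'$. So $\sigma(R')\ge b$, and (b) holds.

\smallskip
\emph{Step 2: otherwise there is a nearly tight set.} We find $X\supseteq V\setminus N$ as follows. With $Y=V\setminus X$, $z=|Y|$ and $p=b+1-z$, it will satisfy
\begin{equation}\label{eq:tight}
p\ge1,\qquad g(X)\le K_1p,\qquad g(X\cup X')-g(X)\ge K|X'|\quad(X'\subseteq Y),
\end{equation}
where $K_1$ is an absolute constant.

If $b\ge n$, let $X$ minimize $\psi$. Then $g(X)\le K|X|$ and $|X|<p$.

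If $b\le n-1$, take a minimizer $X_1$ of $\psi$. Its value is negative, so it contains a team $u\in N$. By Lemma \ref{lem:window}, it omits a bounded number of teams of $V\setminus N$. These teams are at least as strong as $u$, and the proof of that lemma gives $s_u\ge3(n-|X_1|)-3K$. So adding them raises $\psi$ by a bounded amount. Let $X$ minimize $\psi$ among the supersets of $X_1\cup(V\setminus N)$. Then $p=|X\cap N|\ge1$, and \eqref{eq:tight} follows.

If $z\le b/2$, then \eqref{eq:small} gives $\sigma=g(V)\le g(X)\le K_1(b+1)$. In that case Lemma \ref{lem:finish} gives (a). From now on $z>b/2$, so $z$ is large and $p\le z$.

\smallskip
\emph{Step 3: fixing the games inside $X$.} Among the tournaments with draws $D$ and scores in $s+3\N^V$, choose one with the least excess in $X$.

Suppose that $u\in X$ has positive excess. No directed path leads from $u$ to $Y$, since we could reverse it. So each team reachable from $u$ loses to at least $z-6$ teams of $Y$. By \eqref{eq:g} and \eqref{eq:tight}, there are at most $K_1$ such teams. The score of $u$ is then at most $3K_1+6<b$, which is impossible. Hence all teams of $X$ have their prescribed scores.

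Call a draw or a win of a team of $Y$ against a team of $X$ an \emph{event}. There are at most $W_0+6p$ such draws and at most $K_1p/3$ such wins. So there are at most $K_2p$ events, for an absolute constant $K_2$. We may reassign the events within $Y$, provided that each team of $X$ keeps its record.

\smallskip
\emph{Step 4: filling in $Y$.} The instance $R[Y]$ has $t\ge p$. By \eqref{eq:tight}, it also has $\df(X')\ge(K-6)|X'|\ge50|X'|$ for all $X'$. The second property persists when scores are lowered.

If $p\ge4$, assign the events cyclically, so that each team of $Y$ receives at most $\lceil K_2p/z\rceil$ of them. After their points are subtracted, we have $t\ge p-3\lceil K_2p/z\rceil\ge1$. Lemma \ref{lem:above} gives (a).

Let $p\le3$, and suppose that $\sum_Y\lfloor t_v/2\rfloor\ge6K_2$ in $R[Y]$. Choose $6K_2$ \emph{tokens}, with at most $\lfloor t_v/2\rfloor$ at each team $v$. Give the events to distinct teams without tokens. For each team $v$ that receives a win, take two unused tokens, held by $h_1$ and $h_2$ (possibly equal). Take also two further unused teams $v_1,v_2$ without tokens, and put into $F$ the arcs
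\[
h_1\to v_1\to v,\qquad h_2\to v_2\to v .
\]
The events and these arcs lower $t$ by $1$ at each team that receives an event and at each $v_i$, and by $2$ for each token used. Thus $t'\ge0$, and the number of exceptional teams is bounded. Lemma \ref{lem:above} again gives (a).

In the remaining case, $\sum_Y\lfloor t_v/2\rfloor<6K_2$. This forces $p=1$ and $z=b$. If $X=\emptyset$, there are no events, and Lemma \ref{lem:above} gives (a). Otherwise $b\le n-1$ and $X=(V\setminus N)\cup\{u\}$ for some $u\in N$. Since $g(X)\le K_1$ and $g(X\setminus\{u\})\ge0$, we get $s_u\ge3b-K_1-12$. The scores in $Y$ are at most $b+12K_2$. So $Y$ consists of the $b$ weakest teams, and (c) holds.
\end{proof}

\section{Recognition of score sequences}\label{sc5}

We first show how to decide an instance that splits into two parts. We then show that the greedy run either proves feasibility or finds such a splitting.

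\subsection{Splitting the table}

\begin{proposition}\label{pro:rho}
Fix $c$. Given an instance and a set $S$ with $|S|\le c$ and $\rho(R[V\setminus S])\le c$, feasibility can be decided in polynomial time.
\end{proposition}

\begin{proof}
Put $B=V\setminus S$. In a solution, let $P$ be the set of teams of $B$ that earn at least two points against $S$. By the definition of $\rho$, we have $|P|\le c$. We try all choices of $P$, of the games inside $S$, and of the games between $S$ and $P$. Let $s'$ be the scores on $B$ after the points from these games are subtracted.

Each team of $B\setminus P$ has at most one draw and no win against $S$. So each team of $S$ must have a determined number of draws with $B\setminus P$. We discard the choice unless these numbers are nonnegative integers, with sum $k\le|B\setminus P|$. It remains to decide whether $(B,s'-\mathbf 1_A)$ is feasible for some $A\subseteq B\setminus P$ with $|A|=k$.

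Perform the greedy run on $(B,s')$, and discard the choice if there is no subsolution. Let $Q$ be the terminal set. By Lemma \ref{lem:greedy}, $\sum_Q\lfloor t_v/2\rfloor\le c$, and $\delta':=\delta(B,s')\le|Q|+2c$.

If $|Q|-k$ is large, choose $A$ among the teams of $Q\setminus P$ with $t=1$, and let them draw all their games in $Q$. Lemma \ref{lem:above} applies to $Q\setminus A$, so the answer is yes.

Otherwise $\delta'-k$ is bounded above. Add a new team $x$ with score $3|B|-2k$. We seek a solution in which $x$ has no loss and beats all of $P$. In any subsolution of the enlarged instance, the games inside $B$ distribute at least $s'(B)-\delta'$ points. Hence $x$ has at most $\delta'$ draws, and the enlarged instance has $\delta\le2(\delta'-k)$. We conclude by Proposition \ref{pro:delta} with $S_0=P\cup\{x\}$.
\end{proof}

\begin{definition}
A \emph{$c$-splitting} is a set $U\subseteq V$ such that:
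\begin{enumerate}
\item every plan for $U$ has at least $\df(U)-c$ edges;
\item either $\delta(R[V\setminus U])\le c$, or we are given $S\subseteq V\setminus U$ with $|S|\le c$ and $\rho(R[V\setminus(U\cup S)])\le c$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{pro:split}
For fixed $c$, feasibility of an instance with a given $c$-splitting can be decided in polynomial time.
\end{proposition}

\begin{proof}
The draws of a solution give a plan for $U$. By (1) and \eqref{eq:g}, the teams of $U$ drop at most $c$ points against $V\setminus U$. We try all such patterns of results between the two parts.

For each pattern, an admissible graph for the residual instance on $U$ is a plan for $U$ in $R$, with the crossing draws as stubs. So that instance has $\sigma\le c$, and Proposition \ref{pro:sparse} decides it. The residual instance on $V\setminus U$ is decided by Proposition \ref{pro:delta} or \ref{pro:rho}.
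\end{proof}

The next lemma supplies condition (1).

\begin{lemma}\label{lem:narrow}
Fix $c$. Let $R^*$ be an instance on a disjoint union $U\cup S\subseteq V$, with $\sigma(R^*)\le c$ and all scores at least $-c$. Suppose that $|S|\le c$ and that the scores of $R^*$ on $S$ are at most $c$. Suppose also that $\sum_U|a_u-a^*_u|\le c$, and that every $u\in U$ with $a_u\ne a^*_u$ is $c$-low in $R^*$. Then $\df(U)-|D|$ is bounded above, over all plans $D$ for $U$ in $R$.
\end{lemma}

\begin{proof}
Put $r=\df(U)-|D|$, so that $r\ge2\kappa(U)$. Lemma \ref{lem:reduce} gives a plan with degrees at most $6$, at most $6$ stubs, and at most $\df(U)-3r/4$ edges. Restrict it to the teams with $a_u=a^*_u$. The teams of $S$ are $2c$-low, so the result is a sketch for $R^*$.

The number $m^*$ is at least $\df(U)$ minus a constant. By Lemma \ref{lem:repair}(2), a large $r$ would force $\sigma(R^*)>c$.
\end{proof}

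\subsection{Proof of Theorem \ref{thm:main}}

We reject the instance if some score lies outside $[0,3(n-1)]$, or if the greedy run finds no subsolution. If $\sigma(R)<6$, Proposition \ref{pro:sparse} decides it. Otherwise, perform greedy steps for as long as the next step is defined and leaves a spare of at least $6$.

Let $B$ be the set of removed teams. Let $\bar R=(T,\bar s)$ be the residual instance, and put $\bar b=\min\bar s$. Let $D$ be the graph that Proposition \ref{pro:sparse} gives for $\bar R$. We show that explicit tests either certify feasibility or produce a $c$-splitting of $R$, for an absolute constant $c$. Proposition \ref{pro:split} then completes the proof.

Fix a large absolute constant $b_0$. If $\bar b\ge b_0$, then (b) of Proposition \ref{pro:step} fails for $\bar R$. If (c) also fails, then $\bar R$ is feasible, and hence so is $R$. Two cases remain.

\medskip
\emph{Case 1: $\bar b\ge b_0$ and (c) holds.} Let $T=X\cup Y$ be as in (c). Lemma \ref{lem:cut}(i) applies, and each team of $Q$ has exactly one draw with $X$. By Lemma \ref{lem:greedy},
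\begin{equation}\label{eq:rho}
\rho(R[B\cup Y])\le c_0 .
\end{equation}
Let every team of $X$ beat every team of $Y$, and choose the games inside $Y$ by Lemma \ref{lem:above}. Let $R^*=(X,s^*)$ be the residual instance. The restriction $D^*$ of $D$ is a plan for $X$ in $R^*$. It has at most $W_0$ stubs, and $0\le m^*-|D^*|\le c_0+2W_0$. For every $S\subseteq X$,
\[
0\le g_D(X\setminus S)\le c_0+s^*(S)-3\tbinom{|S|}2+12|S| .
\]
So the scores of $R^*$ are bounded below, and only boundedly many lie below any given constant. In particular, $D^*$ is a sketch.

We claim that $\sigma(R^*)$ is bounded above. In the next greedy step for $\bar R$, the weakest team $j$ draws with $Y\setminus\{j\}$ and with the weakest team $u$ of $X$. Suppose that $\sigma(R^*)$ is large. By Lemmas \ref{lem:reduce} and \ref{lem:repair}(2), the spare of $R^*$ is still at least $6$ after $s^*_u$ is raised by $2$. Take a tournament on $X$ that witnesses this. Let $X$ beat $Y\setminus\{j\}$, and solve the games inside $Y\setminus\{j\}$ by Lemma \ref{lem:above}. This shows that $\sigma(\bar R')\ge6$, a contradiction.

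Take $q$ and $\beta$ from Lemma \ref{lem:back} for the sketch $D^*$. If $\min s^*\ge\beta$ and $|Q|\ge q$, then $R$ is feasible.

Otherwise, let $S=\{u\in X:s^*_u\le\beta+2\}$ and $U=X\setminus S$. The set $S$ has bounded size. By Lemma \ref{lem:shape}(1), every team of $X$ that drew with $Q$ has score at most $\min s^*+2$. So either all these teams lie in $S$, or there are fewer than $q$ such draws, all at $2$-low teams. Lemma \ref{lem:narrow} and \eqref{eq:rho} show that $U$ is a splitting.

\medskip
\emph{Case 2: $\bar b<b_0$.} If $|T|\le b_0$, then $\delta(R)=\delta(\bar R)$ is bounded, and $U=\emptyset$ is a splitting. So assume that $|T|>b_0$.

The next greedy step is defined, and it changes $a$ only at the $\bar b$ weakest remaining teams. The restriction of $D$ to the other teams is a sketch for $\bar R'$. Since $\sigma(\bar R')<6$, Lemma \ref{lem:repair}(2) shows that $\sigma(\bar R)$ is bounded.

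We use rapidly increasing constants $b_0<\beta_0<\beta_1<\cdots<\beta_{b_0+1}$, specified below. Put $Y_i=\{v\in T:\bar s_v\le\beta_i\}$. As $\bar R$ has a subsolution, at most $\beta+1$ teams have scores at most $\beta$, for any $\beta\geq0$.

Suppose first that the sets $Y_i$ are strictly increasing. Then $|Y_{b_0+1}|\ge b_0+2$. Let $Y$ be the set of teams with scores at most $\beta_{b_0+1}+2$, and put $X=T\setminus Y$. By Lemma \ref{lem:cut}(ii), no team of $B$ draws with $X$, and $\delta(R[B\cup Y])\le\bar s(Y)$. Lemma \ref{lem:narrow}, with $R^*=\bar R$ and $S=Y$, shows that $U=X$ is a splitting.

Otherwise $Y_i=Y_{i+1}$ for some $i\le b_0$. Put $Y=Y_i$ and $X=T\setminus Y$, and take $Q$ from Lemma \ref{lem:cut}(i).

Suppose for the moment that $Q\ne\emptyset$. Then $X\ne\emptyset$, so $3(|T|-1)>\beta_{i+1}$. The next $|Y|$ greedy steps are therefore defined and remove exactly $Y$. Let $R^*$ be the resulting instance on $X$. Its scores are at least $\beta_{i+1}-3|Y|$. At most $\bar s(Y)$ of its teams drew with $Y$, and these are $\beta_i$-low by Lemma \ref{lem:shape}(1). The restriction $D^*$ of $D$ to the other teams is thus a $c_i$-sketch with $|m^*-|D^*||\le c_i$. The constant $c_i$ depends on $\beta_i$ but not on $\beta_{i+1}$.

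Let $q_i$ and $\beta$ be given by Lemma \ref{lem:back} for $c_i$. We require $\beta_{i+1}$ to be much larger than $\beta_i$ and $\beta$. This defines the constants recursively.

If $|Q|\ge q_i$, then $R$ is feasible by Lemma \ref{lem:back}. If $|Q|<q_i$, there are at most $b_0q_i$ draws between $B$ and $X$. By Lemma \ref{lem:shape}(1), the teams of $X$ involved are $b_0$-low in $\bar R$. Lemma \ref{lem:cut} gives $\delta(R[B\cup Y])\le b_0q_i+\bar s(Y)$. Lemma \ref{lem:narrow}, with $R^*=\bar R$ and $S=Y$, again shows that $U=X$ is a splitting.

\medskip
The algorithm performs at most $n$ greedy steps, computes the spare after each, and tests the explicit conditions above. It then either answers or calls Proposition \ref{pro:split} once. All constants are absolute, so the running time is polynomial. \qed

\end{document}
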